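# Identifying the Effect of Persuasion with Multivalued Treatments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jun and Lee (2023) found the sharp bounds on the causal persuasion rate for a binary treatment and a binary instrument, and they left multivalued treatments open. We obtain sharp bounds for ordered, unordered and partially ordered treatments, whether the outcome and the treatment are observed together or in separate samples. With a binary instrument, the bounds have a closed form for an arbitrary real-valued treatment in both scenarios. With a multivalued instrument, they keep a closed form under joint observation. Under separate observation of a discrete treatment they solve a network flow problem, and every bipartite maximum flow problem arises in this way.

## 1. Introduction

Exposure to a persuasive message is seldom all or nothing. A voter watches Fox News for some number of hours, or watches a rival channel instead. Empirical work since DellaVigna and Kaplan (2007) has nevertheless summarized such effects by a persuasion rate that is defined for a binary treatment.

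Jun and Lee (2023, JL hereafter) gave this rate a causal definition and derived its sharp bounds from a binary instrument. They covered three data scenarios: the outcome and the treatment are observed (i) jointly or (ii) separately, or (iii) the treatment is not observed. The second scenario matters because votes and media consumption often come from different sources. JL closed by asking for an analysis of ordered treatments, such as hours of viewing, and of unordered ones, such as the choice of a channel. This paper provides one, under assumptions that reduce to theirs in the binary case.

Our findings are the following.

1. Under joint observation, the sharp bounds have a closed form for any real-valued treatment and any finite number of instrument values. If the treatment takes finitely many values, the instrument may be continuous (Theorem 1).
2. Under separate observation and a binary instrument, they have a closed form for any real-valued treatment, whether discrete, continuous or mixed (Theorem 2).
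3. Under separate observation of a discrete treatment with a multivalued instrument, the identified set is described by a single network flow (Theorem 3). The sharp lower bound can encode an arbitrary bipartite maximum flow, so a general formula cannot be simpler than a formula for that problem (Theorem 4).
4. For unordered channels, one of which is promoted by the instrument, the bounds have a closed form in both scenarios (Theorem 6). For an arbitrary finite partial order they solve a linear program of polynomial size, and they again encode maximum flows (Theorem 7).

JL found that the sharp lower bound is the same in all three scenarios. This remains true when the weakest treatment is compared with the strongest. For other comparisons it can fail, already with three treatments.

Several papers are related. Yu (2024) and Jun and Lee (2025) develop the persuasion model further with a binary treatment. Manski (1997), Manski and Pepper (2000) and Chesher (2013) bound monotone response functions without restricting selection, and our benchmark Theorem 5 is in substance theirs. Our selection assumption is that of Angrist and Imbens (1995). Bai et al. (2024) observe that it can have identifying power at intermediate treatment levels. Song et al. (2024) characterize the categorical instrumental variable model under joint observation and without monotonicity. Heckman, Urzua and Vytlacil (2006), Lee and Salanié (2018), Kamat, Norris and Pecenco (2023) and Tan, Blanchet and Syrgkanis (2026) work with latent index models of selection. Côté and Wang (2026) study monotone responses with known marginal distributions.

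For separate samples, the closest work besides JL is Ramsahai (2007), who bounds the effect of a binary treatment. Any finite instance of our problem can be written as a linear program over response types, as in Balke and Pearl (1997), but the number of types grows exponentially. To our knowledge, the characterizations listed above have not appeared in this literature.

Section 2 recalls JL's bounds. Sections 3 and 4 deal with ordered and unordered treatments, respectively. Section 5 compares the results with the binary case, and Section 6 concludes. The proofs are in the appendix.

## 2. Background

Let $\mathcal T$ be the set of treatments, with a partial order $\preceq$. It is either a Borel subset of $\mathbb R$ with the usual order or a finite set. Let $Y(r)\in\{0,1\}$ indicate whether an agent takes the action of interest under treatment $r$. Let $T(z)$ be her treatment when the instrument equals $z\in\mathcal Z\subset\mathbb R$. The realized variables are $Z$, $T=T(Z)$ and $Y=Y(T)$. Covariates are suppressed. We write $\mathbb P_z$ for the distribution of $(Y,T)$ given $Z=z$, and we put $y_z:=\mathbb P_z(Y=1)$ and $x^+:=\max(x,0)$.

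For two treatments $s\prec t$, the persuasion rate is
$$\theta:=\mathbb P\{Y(t)=1\mid Y(s)=0\}.$$

JL take $\mathcal T=\mathcal Z=\{0,1\}$. With $e(z):=\mathbb P_z(T=1)$, their Theorems 2, 4 and 5 state that the sharp identified intervals in the three scenarios are $[\theta_L,\theta_U]$, $[\theta_L,\theta_{U_e}]$ and $[\theta_L,1]$, where
$$\theta_L=\frac{y_1-y_0}{1-y_0},\qquad \theta_U=1-\frac{\mathbb P_1(Y=0,T=1)}{1-\mathbb P_0(Y=1,T=0)},\qquad \theta_{U_e}=1-\frac{\{e(1)-y_1\}^+}{1-\{y_0-e(0)\}^+}.\tag{1}$$

One cannot in general apply (1) after recoding a multivalued treatment as binary. The instrument may move agents within a category, and then it affects the outcome without changing the recoded treatment.

## 3. Identification with an Ordered Treatment

### 3.1. The Key Assumptions

**Assumption A (Monotonic Treatment Response).** If $r\preceq r'$, then $Y(r)\le Y(r')$.

**Assumption B (An Exogenous Instrument).** $Z$ is independent of $(Y(\cdot),T(\cdot))$, and $\mathbb P_z$ is the distribution of $(Y(T(z)),T(z))$ for every $z\in\mathcal Z$.

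**Assumption C (No Defiers).** If $z<z'$, then $T(z)\preceq T(z')$.

The second part of Assumption B only fixes a version of the conditional distribution when $Z$ is continuous. In the binary case, Assumption C is equivalent to JL's threshold structure (Vytlacil, 2002). It does not require agents to keep their ranks in the distribution of the treatment.

A *model* is a joint distribution of $(Y(\cdot),T(\cdot))$. It is *compatible* if it satisfies the maintained assumptions and reproduces what is known about the $\mathbb P_z$. The true model is compatible. The sharp identified set consists of the values of $\theta$ in the compatible models in which $\theta$ is defined.

Under Assumption A, an agent's resistance to the message is low, medium or high. The three types have shares
$$L:=\mathbb P\{Y(s)=1\},\qquad M:=\mathbb P\{Y(s)=0,Y(t)=1\},\qquad H:=\mathbb P\{Y(t)=0\},$$
and $\theta=M/(M+H)$, as in Jun and Lee (2025). We call $(\underline M,\overline H)$ and $(\overline M,\underline H)$ *sharp corners* if two conditions hold:

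- every compatible model has $\underline M\le M\le\overline M$ and $\underline H\le H\le\overline H$;
- each of the two pairs is the value of $(M,H)$ in some compatible model.

**Lemma 1.** *(i) If sharp corners exist and neither is $(0,0)$, then the sharp identified set of $\theta$ is*
$$\left[\frac{\underline M}{\underline M+\overline H},\ \frac{\overline M}{\overline M+\underline H}\right].\tag{2}$$
*If the first corner is $(0,0)$, then $\theta=1$ whenever it is defined. If the second is $(0,0)$, then $\theta=0$ whenever it is defined.*

*(ii) Suppose that Assumptions A–C hold and $\mathcal T$ is finite. The set of compatible pairs $(M,H)$ is the intersection of the sets obtained from the finite subsets of $\mathcal Z$. If every finite subset yields sharp corners, then so does $\mathcal Z$. They are the suprema of $\underline M,\underline H$ and the infima of $\overline M,\overline H$ over those subsets.*

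In the rest of this section $\mathcal T\subset\mathbb R$, and we call treatments *doses*.

### 3.2. Identification with the Joint Distribution

**Assumption D (Joint Observation).** $\mathbb P_z$ is known for every $z$.

Let $\mathcal Z=\{0,\dots,m\}$. We add two artificial instrument values: $\mathbb P_{-1}$ is the point mass at $(Y,T)=(0,-\infty)$, and $\mathbb P_{m+1}$ is the point mass at $(1,+\infty)$. For $j=0,\dots,m+1$, define $\Delta_j:=\mathbb P_j-\mathbb P_{j-1}$, $d_j:=\Delta_j(Y=1)$, and
$$\alpha_j(r):=\sup_{r'\le r}\{\Delta_j(Y=1,T\le r')\}^+,\qquad \beta_j(r):=\sup_{r'\ge r}\{-\Delta_j(Y=0,T\ge r')\}^+ .$$

**Theorem 1.** *Suppose that Assumptions A–D hold, $\mathcal T\subset\mathbb R$ and $\mathcal Z=\{0,\dots,m\}$. Then sharp corners exist, and they are given by*
$$\underline M=\sum_{j=0}^{m+1}\{\alpha_j(t)+\beta_j(s)-d_j\}^+,\qquad \overline H=1-\sum_{j=0}^{m+1}\alpha_j(t),$$
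$$\overline M=1-\sum_{j=0}^{m+1}\{\alpha_j(s)+\beta_j(t)\},\qquad \underline H=\sum_{j=0}^{m+1}\beta_j(t).$$
*If $\mathcal T$ is finite, the result extends to any $\mathcal Z\subset\mathbb R$ by Lemma 1(ii).*

We say that an agent *moves* at step $j$ if her treatment changes between $z=j-1$ and $z=j$, and that she *switches* if her action changes. With the artificial values included, everybody switches exactly once, and a share $d_j$ does so at step $j$. Of these switchers, at least $\alpha_j(r)$ would act at dose $r$, and at least $\beta_j(r)$ would not. The proof shows that the data say nothing more about them.

### 3.3. Identification with Two Marginal Distributions

**Assumption E (Separate Observation).** For every $z$, only $y_z$ and the distribution of $T$ given $Z=z$ are known.

We start with a binary instrument. Let $d:=y_1-y_0$, let $Q_z$ be the quantile function of $T$ given $Z=z$, and let $|\cdot|$ denote Lebesgue measure. For $-\infty\le r<r'\le\infty$, define
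$$\Lambda(r,r'):=\bigl|\{v\in(0,1):\ Q_0(v)<Q_1(v),\ Q_1(v)>r,\ Q_0(v)<r'\}\bigr|,$$
and put
$$\begin{aligned}
\underline F(r)&:=\max\{0,\ y_0-\mathbb P_0(T>r),\ y_1-\mathbb P_1(T>r),\ d-\Lambda(r,\infty)\},\\
\overline F(r)&:=\min\{1,\ y_0+\mathbb P_0(T<r),\ y_1+\mathbb P_1(T<r),\ 1-d+\Lambda(-\infty,r)\}.
\end{aligned}$$

**Theorem 2.** *Suppose that Assumptions A–C and E hold, $\mathcal T\subset\mathbb R$ and $\mathcal Z=\{0,1\}$. Then sharp corners exist, and they are given by*
$$\underline M=\{d-\Lambda(-\infty,s)-\Lambda(t,\infty)\}^+,\qquad \overline H=1-\underline F(t),$$
$$\overline M=\min\{\overline F(t)-\underline F(s),\ 1-d+\Lambda(s,t)\},\qquad \underline H=1-\overline F(t).$$

The quantity $\Lambda(r,r')$ is the largest share of the population that the instrument can move through some part of the interval $(r,r')$. Hence $\underline M$ is the part of the intent-to-treat effect $d$ that moves below $s$ or above $t$ cannot explain. Both corners are attained by models in which agents keep their ranks. Assuming rank invariance would therefore not shorten the interval.

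With more instrument values the steps interact, because an agent may move several times but can switch only once. Let $\mathcal T=\{0,\dots,K\}$ and $\mathcal Z=\{0,\dots,m\}$, and relabel the artificial doses $-\infty$ and $+\infty$ as $-1$ and $K+1$. Let $\tau$ be the smallest dose at which an agent acts, with $\tau=K+1$ if there is none. Then $M=\mathbb P(s<\tau\le t)$ and $H=\mathbb P(\tau>t)$.

Consider nonnegative variables $u_{jk},x_{jk}$ for $0\le j\le m+1$ and $0\le k\le K+1$, and $w_{jk}$ for $-1\le j\le m+1$ and $-1\le k\le K+1$. Variables with other indices are zero. Impose $w_{-1,-1}=1$ and
$$\begin{gathered}
w_{j-1,k}+u_{jk}=w_{jk}+u_{j,k+1}+x_{j,k+1}\qquad(0\le j\le m+1,\ -1\le k\le K+1),\\
w_{jk}\le\mathbb P_j(T=k),\qquad u_{jk}+x_{jk}\le\Delta_j(T\ge k),\qquad \sum_k x_{jk}=d_j .
\end{gathered}\tag{3}$$

**Theorem 3.** *Suppose that Assumptions A–C and E hold, $\mathcal T=\{0,\dots,K\}$ and $\mathcal Z=\{0,\dots,m\}$. A distribution of $\tau$ occurs in a compatible model if and only if $\mathbb P(\tau=k)=\sum_jx_{jk}$ for all $k$, for some solution of (3).*

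System (3) is an ordinary flow on a network with $O(mK)$ arcs. Agents who have not yet acted travel through the grid of pairs $(j,k)$. An amount $x_{jk}$ leaves from the middle of the arc between doses $k-1$ and $k$ and goes to a sink with demand $d_j$. A number $\vartheta$ is a valid lower bound on $\theta$ exactly when the minimum of the cost $(1-\vartheta)M-\vartheta H$ over such flows is nonnegative. Upper bounds are checked in the same way.

One might hope to replace this flow by a short expression like those of Theorems 1 and 2. The next result shows what such an expression would have to compute.

A *bipartite network* consists of supplies $\sigma_1,\dots,\sigma_n\ge0$, demands $\delta_1,\dots,\delta_m\ge0$, and a set $\mathcal E$ of pairs $(i,j)$. Write $\delta:=\sum_j\delta_j$, and scale so that $\sum_i\sigma_i+\delta=1$. A feasible flow is a nonnegative matrix supported on $\mathcal E$, with row sums at most $\sigma_i$ and column sums at most $\delta_j$. Let $f$ be the largest total of a feasible flow.

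**Theorem 4.** *For every bipartite network there are data, with $m+1$ instrument values, $(n+1)(m+1)$ doses and $s=0$, for which the sharp identified set of $\theta$ under Assumptions A–C and E is $[\delta-f,\ \delta]$. Every probability in these data is a sum of supplies and demands.*

### 3.4. Identification with Defiers or with No Information on the Treatment

**Assumption F (Outcome Only).** Only $y_z$ is known for every $z$.

The following benchmark drops Assumption C. Its first row gives the bounds of Manski and Pepper (2000) and Chesher (2013) on $\mathbb P\{Y(r)=1\}$. The other rows are simple variants.

**Theorem 5.** *Suppose that Assumptions A and B hold, $\mathcal T\subset\mathbb R$ is finite, and $\mathcal Z$ is arbitrary. Define $F_-$ and $F_+$ as follows.*

| Assumption | $F_-(r)$ | $F_+(r)$ |
|---|---|---|
| D | $\sup_z\mathbb P_z(Y=1,T\le r)$ | $1-\sup_z\mathbb P_z(Y=0,T\ge r)$ |
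| E | $\sup_z\{y_z-\mathbb P_z(T>r)\}^+$ | $\inf_z\min\{1,y_z+\mathbb P_z(T<r)\}$ |
| F | $\sup_zy_z$ if $r=\max\mathcal T$, otherwise $0$ | $\inf_zy_z$ if $r=\min\mathcal T$, otherwise $1$ |

*Then sharp corners exist, and they are given by*
$$\underline M=\{F_-(t)-F_+(s)\}^+,\quad\overline H=1-F_-(t),\qquad\overline M=F_+(t)-F_-(s),\quad\underline H=1-F_+(t).$$
*Under Assumption F it suffices that $\mathcal T$ has a least and a greatest element, and the corners do not change if Assumption C is added.*

## 4. Unordered and Partially Ordered Treatments

Suppose that agents choose among several channels, or none. One channel $t$ favors the action more than any alternative, and the instrument draws viewers only toward $t$. This is the selection assumption of Kline and Walters (2016). It is the case of Assumptions A and C in which $r\prec t$ for every $r\ne t$ and the other treatments are mutually incomparable. We call this the *star order*.

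**Theorem 6.** *Suppose that Assumptions A–C hold, $\mathcal T$ is finite with the star order, and $\mathcal Z=\{0,\dots,m\}$. Then sharp corners exist under each of Assumptions D and E, with $\overline H=1-y_m$.*

*(i) Under Assumption D,*
$$\underline M=\sum_{j=1}^m\bigl\{-\Delta_j(Y=0,T\in\{s,t\})\bigr\}^+,\quad \underline H=\mathbb P_m(Y=0,T=t),\quad \overline M=1-\underline H-\mathbb P_0(Y=1,T=s).$$

*(ii) Under Assumption E, with $\rho:=\sum_{j=1}^m\{-\Delta_j(T=s)-d_j\}^+$,*
$$\underline M=\sum_{j=1}^m\bigl\{d_j-\Delta_j(T\in\{s,t\})\bigr\}^+,\qquad \underline H=\{\mathbb P_m(T=t)-y_m\}^+,$$
$$\overline M=1-\max\bigl[\underline H,\ \rho+\{y_m-\mathbb P_m(T\ne s)\}^+\bigr].$$

*Both parts extend to any $\mathcal Z\subset\mathbb R$ by Lemma 1(ii).*

A general partial order also covers bundles of channels, or hours spent on each of several channels. Call a tuple $(r,y,r',y',\kappa_s,\kappa_t)$ *admissible* if $r\preceq r'$ and the following holds. When the points $r,r',s,t$ receive the binary labels $y,y',\kappa_s,\kappa_t$, no point labeled $1$ is $\preceq$ a point labeled $0$.

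**Theorem 7.** *Suppose that Assumptions A–C and either D or E hold, $\mathcal T$ is a finite partially ordered set, and $\mathcal Z=\{0,\dots,m\}$ with $m\ge1$.*

*(i) The compatible distributions of $(Y(s),Y(t))$ are exactly the $(\kappa_s,\kappa_t)$-marginals of the probability distributions $\gamma_1,\dots,\gamma_m$ on admissible tuples such that:*

- *the $(r',y',\kappa_s,\kappa_t)$-marginal of $\gamma_j$ equals the $(r,y,\kappa_s,\kappa_t)$-marginal of $\gamma_{j+1}$;*
- *the $(y,r)$- and $(y',r')$-marginals of $\gamma_j$ agree with what is known about $\mathbb P_{j-1}$ and $\mathbb P_j$.*

*(ii) For every bipartite network with $N$ nodes, there are a partial order on $N+3$ treatments and data from a binary instrument for which the sharp lower bound on $\theta$ is $(\delta-f)/(1-f)$ under both D and E.*

Part (i) involves $O(m|\mathcal T|^2)$ variables. The end points of the identified interval are values of linear programs of this size, by the transformation of Charnes and Cooper (1962). Part (ii) shows that the explicit formulas of Theorems 1, 2 and 6 depend on the shape of the order.

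## 5. Discussion

**The binary case.** Let $\mathcal T=\mathcal Z=\{0,1\}$. Theorems 1 and 2 both give $\underline M=y_1-y_0$ and $\overline H=1-y_1$. Theorem 1 gives $\underline H=\mathbb P_1(Y=0,T=1)$ and $\overline M+\underline H=1-\mathbb P_0(Y=1,T=0)$. Theorem 2 gives $\underline H=\{e(1)-y_1\}^+$ and $\overline M+\underline H=1-\{y_0-e(0)\}^+$. Thus (2) reduces to (1). Theorem 5 gives the same intervals whenever Assumption C is consistent with the data, so that assumption does not tighten JL's bounds.

**Extreme comparisons.** Let $s$ be the least treatment and $t$ the greatest, and let $\mathcal Z=\{0,\dots,m\}$ with $y_0<1$. Under Assumptions A–C, everyone who switches at one of the steps $1,\dots,m$ is of type $M$. Hence $M\ge y_m-y_0$, and clearly $H\le1-y_m$. Both hold with equality if all other agents in the true model are given constant responses, which leaves the data unchanged. The sharp lower bound is therefore $(y_m-y_0)/(1-y_0)$ in all three scenarios.

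**Other comparisons.** Neither conclusion extends further. Consider the following artificial population, where doses $0,1,2$ stand for no, light and heavy exposure.

| $(T(0),T(1))$ | $(0,0)$ | $(0,1)$ | $(1,1)$ | $(1,2)$ | $(2,2)$ |
|---|---|---|---|---|---|
| Population share | .30 | .30 | .15 | .05 | .20 |
| Acts at both values of $z$ | .05 | .05 | .08 | 0 | .12 |
| Acts only at $z=1$ | 0 | .18 | 0 | .02 | 0 |

Here $y_0=.3$ and $y_1=.5$, so $\theta_L=.286$. For light exposure against none, that is $(s,t)=(0,1)$, Theorems 1, 2 and 5 give these sharp intervals.

| Data | No defiers | Defiers allowed |
|---|---|---|
| Joint | $[.220,\ .722]$ | $[.086,\ .722]$ |
| Separate | $[.167,\ .800]$ | $[0,\ .800]$ |
| Outcome only | $[0,\ 1]$ | $[0,\ 1]$ |

Thus $\theta_L$ is not a valid lower bound for this comparison. A separate survey of exposure cannot improve the lower bound for a binary treatment, but here it raises the bound from $0$ to $.167$. The survey shows that only 5% of agents move into heavy exposure. At least 15 points of the 20-point intent-to-treat effect must then come from light exposure.

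## 6. Conclusions

We have extended JL's sharp bounds to multivalued treatments and instruments under both joint and separate observation. Under Assumptions A–C the characterization is complete for every finite partially ordered treatment and every real-valued instrument. It is also complete for every real-valued treatment with a binary instrument.

Two cases with infinitely many doses are not settled here: joint observation with infinitely many instrument values, and separate observation with more than two. Applying Theorems 1 and 2 to subsets of the instrument values gives valid bounds in these cases, but we do not claim that they are sharp. We have also not studied inference.

## Appendix: Proofs

For real doses we extend each response monotonically to $[-\infty,\infty]$, with $Y(-\infty)=0$ and $Y(\infty)=1$. We write $F(r):=\mathbb P\{Y(r)=1\}$, so that $L=F(s)$, $M=F(t)-F(s)$ and $H=1-F(t)$.

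### A.1. Proof of Lemma 1

(i) Every compatible model satisfies $M\overline H\ge\underline MH$ and $M\underline H\le\overline MH$, which are the two bounds in (2). Mixtures of compatible models are compatible, and $(M,H)$ is affine in the model. Mixing the two corner models therefore produces every value in (2). The degenerate cases force $H=0$ and $M=0$, respectively.

(ii) The pairs consisting of a monotone response and a monotone path form a closed subset of the compact space $\{0,1\}^{\mathcal T}\times\mathcal T^{\mathcal Z}$. The Radon probability measures on this subset form a weakly compact set. Events that depend on finitely many coordinates are both open and closed, so their probabilities are continuous.

For each nonempty finite $\mathcal Z'\subset\mathcal Z$, choose a model compatible with the data on $\mathcal Z'$, and extend its paths to $\mathcal Z$ as monotone step functions. Any cluster point of this net, directed by inclusion, is compatible with the data at every $z$. Choosing all the models with a common value of $(M,H)$ proves the first claim. For the second, choose the corner models. Each of the four bounds is monotone in $\mathcal Z'$, so the corners converge to the stated limits.

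The limiting path has a jointly measurable version, so that $T(Z)$ is a random variable. Indeed, for each $r$ the events $E_z=\{T(z)\succeq r\}$ are nested. Each of them agrees almost surely with the union of the $E_{z'}$ such that $\mathbb P(E_{z'})\le\mathbb P(E_z)$, where $z'$ ranges over a suitable fixed countable set. ∎

### A.2. Two Lemmas on Monotone Couplings

**Lemma 2.** *Let $a\le b$ be real random variables with distribution functions $G_0,G_1$ and quantile functions $Q_0,Q_1$. Let $\mathcal C$ be the set of points $r$ that are atoms of neither distribution and satisfy $G_0(r)=G_1(r)$.*

*(i) Almost surely, $a=b$ on $\{a\in\mathcal C\}\cup\{b\in\mathcal C\}$.*

*(ii) If $Q_0(v)=Q_1(v)=r$ and $r$ is an atom of neither distribution, then $r\in\mathcal C$.*

*(iii) $\mathbb P(a=b\in B)\ge|\{v:Q_0(v)=Q_1(v)\in B\}|$ for every Borel set $B$.*

*Proof.* (i) For $r\in\mathcal C$, both $\{a\le r<b\}$ and $\{a<r\le b\}$ are null. Fix a rational $q$. Choose countably many points $r_n$ of $\mathcal C\cap(-\infty,q]$ such that every point of that set is at most some $r_n$. Then $\{a\in\mathcal C,\ a<q<b\}\subset\bigcup_n\{a\le r_n<b\}$, which is null. Take the union over $q$. The argument for $b\in\mathcal C$ is symmetric.

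(ii) We have $G_z(r-)\le v\le G_z(r)$ for $z=0,1$, so $G_0(r)=v=G_1(r)$.

(iii) For a single point $r$,
$$\mathbb P(a=b=r)\ge\{G_1(r)-G_0(r-)\}^+\ge|\{Q_0=Q_1=r\}|.$$
This handles the countably many atoms. By (ii), the remaining part of the right side of (iii) is at most $|\{Q_0\in B\cap\mathcal C\}|=\mathbb P(a\in B\cap\mathcal C)$. By (i), this equals $\mathbb P(a=b\in B\cap\mathcal C)$. ∎

Call a coupling of two pairs $(Y^0,a)$ and $(Y^1,b)$ in $\{0,1\}\times[0,1]$ *proper* if $a\le b$, $Y^0\le Y^1$, and $a<b$ on the event $\mathcal S:=\{Y^0<Y^1\}$. The last condition says that nobody switches without moving.

**Lemma 3.** *Suppose that the two pairs admit a proper coupling. Put $d:=\mathbb P(Y^1=1)-\mathbb P(Y^0=1)$ and*
$$\ell(r):=\mathbb P(Y^1=1,b\le r)-\mathbb P(Y^0=1,a\le r),\qquad h(r):=\mathbb P(Y^0=0,a\ge r)-\mathbb P(Y^1=0,b\ge r).$$
*Let $X:[0,1]\to[0,d]$ be nondecreasing with $\ell\le X\le d-h$. Then there is a proper coupling, together with a random nondecreasing binary function $R$ defined on $\mathcal S$, such that $R(a)=0$, $R(b)=1$ and $\mathbb P\{\mathcal S,R(r)=1\}=X(r)$ for all $r$.*

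*Proof.* We may assume $d>0$. Let $\mu_y:=\mathbb P(Y^0=y,a\in\cdot)$ and $\nu_y:=\mathbb P(Y^1=y,b\in\cdot)$. Note that $X(1)=d$, because $\ell(1)=d$. Define strictly increasing functions
$$\phi(r):=r+X(r),\qquad \psi(u):=\inf\{r:X(r)\ge u\}+u\quad(0<u<d).$$
They satisfy
$$u<X(r)\Rightarrow\psi(u)<\phi(r),\qquad u>X(r)\Rightarrow\psi(u)>\phi(r).\tag{4}$$
Let $\xi$ be the image of Lebesgue measure on $(0,d)$ under $\psi$. It has no atoms, and $\xi(-\infty,\phi(r)]=X(r)$ by (4). A tilde will denote the image of a measure under $\phi$.

*Step 1: two dominance relations.* Fix $x$, and let $D:=\{r:\phi(r)\le x\}$. If $D$ is not empty, it is an increasing union of intervals $[0,r_n]$ with $r_n\in D$. Then
$$\nu_1(D)-\mu_1(D)=\lim\ell(r_n)\le\lim X(r_n)\le\xi(-\infty,x].$$
So $\tilde\nu_1$ stochastically dominates $\tilde\mu_1+\xi$, which has the same mass. The same argument with upper sets and $h\le d-X$ shows that $\tilde\nu_0+\xi$ dominates $\tilde\mu_0$.

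*Step 2: the coupling.* Couple $\tilde\mu_0$ with $\tilde\nu_0+\xi$ by quantiles, and do the same for $\tilde\mu_1+\xi$ and $\tilde\nu_1$. Split each coupling into two parts according to the densities of the two summands. The parts that do not involve $\xi$ describe the agents with $Y^0=Y^1$. Glue the other two parts along their common marginal $\xi$ to describe the agents in $\mathcal S$.

The resulting coupling has $a\le b$ and $Y^0\le Y^1$. On $\mathcal S$ it carries a variable $u$, distributed as Lebesgue measure on $(0,d)$, with $\phi(a)\le\psi(u)\le\phi(b)$. By (4), $X(a)\le u\le X(b)$.

*Step 3: the coupling is proper.* On $\mathcal S\cap\{a=b\}$ we have $u=X(a)$. Since $u$ has no atoms, almost surely on this event $a$ is not an atom of any $\mu_y$ or $\nu_y$. The point $\phi(a)=\psi(u)$ is matched to itself in both quantile couplings. Lemma 2(ii), applied to each of them, gives
$$\mu_0[0,a]=\nu_0[0,a]+X(a),\qquad \mu_1[0,a]+X(a)=\nu_1[0,a].$$
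Adding these shows that $a\in\mathcal C$, where $\mathcal C$ is the set of Lemma 2 for the distributions of $a$ and $b$. By Lemma 2(i), every coupling with $a\le b$ and $Y^0\le Y^1$ satisfies
$$\mathbb P(\mathcal S,\ a=b\in\mathcal C)=\nu_1(\mathcal C)-\mu_1(\mathcal C).$$
The right side is zero because a proper coupling exists. Hence $a<b$ almost surely on $\mathcal S$.

*Step 4: the response.* Put $R(r):=\mathbf 1\{r>a,\ X(r)\ge u\}$. Then $R(a)=0$ and $R(b)=1$. If $r\le a$ and $X(r)\ge u$, then $u=X(r)$, which is a null event for each $r$. Therefore $\mathbb P\{\mathcal S,R(r)=1\}=X(r)$. ∎

### A.3. Proof of Theorem 1

Identify $[-\infty,\infty]$ with $[0,1]$ by an increasing bijection, and let $T(-1)$ and $T(m+1)$ be the two end points. Write $Y^j:=Y(T(j))$. Let $\mathcal S_j$ be the event of switching at step $j$, and let $X_j(r):=\mathbb P\{\mathcal S_j,Y(r)=1\}$. Then $F=\sum_jX_j$.

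*Validity.* Consider an agent with $Y^j=1$ and $T(j)\le r$. Either $Y^{j-1}=1$ and $T(j-1)\le r$, or she belongs to $\mathcal S_j$ and has $Y(r)=1$. Hence $X_j(r)\ge\Delta_j(Y=1,T\le r)$. Similarly, an agent with $Y^{j-1}=0$ and $T(j-1)\ge r$ either has $Y^j=0$ and $T(j)\ge r$, or belongs to $\mathcal S_j$ and has $Y(r)=0$. Hence $d_j-X_j(r)\ge-\Delta_j(Y=0,T\ge r)$. Since $X_j$ is nondecreasing with values in $[0,d_j]$,
$$\alpha_j\le X_j\le d_j-\beta_j.\tag{5}$$
The four bounds follow from (5), $X_j(t)\ge X_j(s)$ and $F=\sum_jX_j$.

*Sharpness.* Take any nondecreasing functions $X_j$ that satisfy (5). The true model provides a proper coupling of $\mathbb P_{j-1}$ and $\mathbb P_j$, so Lemma 3 applies at each step. Join the resulting couplings into a Markov chain $(Y^j,T(j))_{j=-1}^{m+1}$.

Each agent switches at exactly one step $j$. Give her the response $R$ of that step. Her earlier doses are at most $T(j-1)$, and her later doses are at least $T(j)$, so $R(T(i))=Y^i$ for every $i$. This is a compatible model with $F=\sum_jX_j$.

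The true model also shows that $\alpha_j\le d_j-\beta_j$, and both sides are nondecreasing. The following two choices are therefore nondecreasing and satisfy (5):
$$X_j(r)=\min\bigl[d_j-\beta_j(r),\ \max\{\alpha_j(r),\alpha_j(t)\}\bigr],\qquad X_j(r)=\begin{cases}\alpha_j(r),&r<t,\\ d_j-\beta_j(r),&r\ge t.\end{cases}\tag{6}$$
The first has $X_j(t)=\alpha_j(t)$ and $X_j(t)-X_j(s)=\{\alpha_j(t)+\beta_j(s)-d_j\}^+$, so it attains $(\underline M,\overline H)$. The second attains $(\overline M,\underline H)$. ∎

### A.4. Proof of Theorem 2

Write $a:=T(0)$ and $b:=T(1)$, and let $\mathcal S:=\{Y(a)<Y(b)\}$, so that $\mathbb P(\mathcal S)=d$.

*Validity.* For $r<r'$, an agent in $\mathcal S$ with $Y(r)=0$ and $Y(r')=1$ has $a<b$, $b>r$ and $a<r'$. The probability of these three inequalities is
$$1-\mathbb P(b\le r)-\mathbb P(a\ge r')-\mathbb P\{a=b\in(r,r')\}.$$
By Lemma 2(iii), it is largest under the quantile coupling. Therefore
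$$\mathbb P\{\mathcal S,\ Y(r)=0,\ Y(r')=1\}\le\Lambda(r,r').\tag{7}$$
In particular $d\le\Lambda(-\infty,\infty)$, $F(r)\ge d-\Lambda(r,\infty)$ and $1-F(r)\ge d-\Lambda(-\infty,r)$. Assumption A also gives $y_z-\mathbb P_z(T>r)\le F(r)\le y_z+\mathbb P_z(T<r)$. Thus $\underline F\le F\le\overline F$.

By (7), the switchers of types $L$, $M$ and $H$ have mass at most $\Lambda(-\infty,s)$, $\Lambda(s,t)$ and $\Lambda(t,\infty)$, respectively. Hence $M\ge\underline M$ and $M\le1-d+\Lambda(s,t)$. All four bounds follow.

*A family of models.* Index agents by $v\in(0,1)$, and set $a=Q_0(v)$ and $b=Q_1(v)$. Then $a\le b$ by Assumption C. Choose a set $\mathcal S$ of movers with $|\mathcal S|=d$. Let $\mathcal A$ be the set of measure $y_0$ formed by the highest ranks outside $\mathcal S$, and let $\mathcal N$ be the rest. The model is compatible if the responses are monotone and satisfy $Y(a)=1$ on $\mathcal A$, $Y(a)<Y(b)$ on $\mathcal S$, and $Y(b)=0$ on $\mathcal N$. Both sets of responses below have these properties.

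*The corner $(\underline M,\overline H)$.* Fill $\mathcal S$ with movers in this order:

1. those with $a\le t<b$;
2. those with $a>t$;
3. those with $a<s$ and $b\le t$;
4. those with $s\le a$ and $b\le t$.

On $\mathcal N$, let $Y\equiv0$. On $\mathcal A$, let $Y(r)=\mathbf 1\{r\ge a\}$ if $a>t$, and $Y\equiv1$ otherwise. On $\mathcal S$, let $Y(r)=\mathbf 1\{r\ge b\}$ if $b>t$, and $Y(r)=\mathbf 1\{r>a\}$ otherwise.

The agents of type $M$ are the members of $\mathcal S$ from the fourth group. If that group is empty, then $M=0$. If it contains some $v$, then $\{a<s\}$ lies below $v$ and $\{b>t\}$ lies above $v$. The first three groups then have total measure $\Lambda(-\infty,s)+\Lambda(t,\infty)$. In either case $M\le\underline M$.

Next let $x:=\min\{d,\Lambda(t,\infty)\}$ and $c:=\mathbb P(a\le t<b)\le\Lambda(t,\infty)$. Then
$$F(t)=|\mathcal S\cap\{b\le t\}|+|\mathcal A\cap\{a\le t\}|=d-x+\bigl\{y_0-\mathbb P(a>t)+(x-c)^+\bigr\}^+.$$
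If $x\ge c$, this equals $\max\{d-x,\ y_1-\mathbb P(b>t)\}$. If $x<c$, then $x=d$, and it equals $\{y_0-\mathbb P(a>t)\}^+$. So $F(t)\le\underline F(t)$. By validity, $(M,H)=(\underline M,\overline H)$.

*The corner $(\overline M,\underline H)$.* On $\mathcal A$, let $Y(r)=\mathbf 1\{r>s\}$ if $a>s$, and $Y\equiv1$ otherwise. On $\mathcal N$, let $Y(r)=\mathbf 1\{r\ge t\}$ if $b<t$, and $Y\equiv0$ otherwise. On $\mathcal S$, let $Y(r)=\mathbf 1\{r>\max(a,s)\}$ if $b>s$, and $Y(r)=\mathbf 1\{r>a\}$ otherwise.

Partition the movers into the set $W_L$ where $b\le s$, the set $W_H$ where $a\ge t$, and the remainder $W_M$. The set $W_M$ contains both $J_s:=\{a\le s<b\}$ and $J_t:=\{a<t\le b\}$. Counting types gives
$$\begin{aligned}
L&=|\mathcal S\cap W_L|+\bigl\{y_0-\mathbb P(a>s)+|\mathcal S\cap\{a>s\}|\bigr\}^+\\
&=\max\bigl\{|\mathcal S\cap W_L|,\ y_1-\mathbb P(a>s)-|\mathcal S\cap J_s|\bigr\},\\
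H&=|\mathcal S\cap W_H|+\bigl\{1-y_1-\mathbb P(b<t)+|\mathcal S\cap\{b<t\}|\bigr\}^+\\
&=\max\bigl\{|\mathcal S\cap W_H|,\ \mathbb P(b\ge t)-y_0-|\mathcal S\cap J_t|\bigr\}.
\end{aligned}$$
Put $L^*:=1-\overline M-\underline H=\max\{\underline F(s),\ d-\Lambda(s,t)-\underline H\}$, and
$$p:=y_1-\mathbb P(a>s)-L^*,\qquad q:=\mathbb P(b\ge t)-y_0-\underline H .$$
It suffices to find $\mathcal S$ with
$$|\mathcal S\cap J_s|\ge p,\quad|\mathcal S\cap J_t|\ge q,\quad|\mathcal S\cap W_L|\le L^*,\quad|\mathcal S\cap W_H|\le\underline H.\tag{8}$$
Indeed, (8) gives $L\le L^*$ and $H\le\underline H$. Then $M\ge\overline M$, and validity forces equality.

The inequality $L^*\ge\underline F(s)$ implies $p\le\min(d,|J_s|)$. The definition of $\underline H$ implies $q\le\min(d,|J_t|)$. Also
$$p+q\le d+\mathbb P(b\ge t)-\mathbb P(a>s)\le d+|J_s\cap J_t|.$$
Drawing first from $J_s\cap J_t$, we can therefore meet the first two requirements in (8) with a subset of $J_s\cup J_t$ of measure
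$$\max\{0,\ p,\ q,\ p+q-|J_s\cap J_t|\}\le d.$$
This subset can be enlarged to measure $d$ within the last two requirements, provided that
$$|W_M|+\min(|W_L|,L^*)+\min(|W_H|,\underline H)\ge d.$$
The left side is the smallest of the four numbers
$$\Lambda(-\infty,\infty),\qquad\Lambda(s,\infty)+L^*,\qquad\Lambda(-\infty,t)+\underline H,\qquad\Lambda(s,t)+L^*+\underline H.$$
They are at least $d$ by (7) and by the definitions of $\underline F(s)$, $\underline H$ and $L^*$, respectively. ∎

### A.5. Proof of Theorem 3

Given a compatible model, set
$$\begin{aligned}
w_{jk}&=\mathbb P\{T(j)=k<\tau\},\\
u_{jk}&=\mathbb P\{T(j-1)<k\le T(j),\ k<\tau\},\\
x_{jk}&=\mathbb P\{T(j-1)<k\le T(j),\ k=\tau\}.
\end{aligned}$$
Both sides of the first equation in (3) equal $\mathbb P\{T(j-1)\le k\le T(j),\ k<\tau\}$. The other constraints are immediate, and $\sum_jx_{jk}=\mathbb P(\tau=k)$.

Conversely, take a solution of (3). Define the nonnegative numbers
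$$w'_{jk}:=\mathbb P_j(T=k)-w_{jk},\qquad u'_{jk}:=\Delta_j(T\ge k)-u_{jk}-x_{jk}.$$
Subtract the first equation in (3) from the identity
$$\mathbb P_{j-1}(T=k)+\Delta_j(T\ge k)=\mathbb P_j(T=k)+\Delta_j(T\ge k+1).$$
This gives
$$w'_{j-1,k}+u'_{jk}+x_{jk}=w'_{jk}+u'_{j,k+1}.\tag{9}$$

Now take two copies of the grid of pairs $(j,k)$. In the first, place $w_{jk}$ on the arc $(j,k)\to(j+1,k)$ and $u_{jk}$ on the arc $(j,k-1)\to(j,k)$. In the second, place $w'_{jk}$ and $u'_{jk}$ on the same arcs. Place $x_{jk}$ on an arc from $(j,k-1)$ in the first copy to $(j,k)$ in the second.

By (3) and (9), this is a unit flow from $(-1,-1)$ to column $m+2$ in an acyclic graph. It is therefore a mixture of paths (Ford and Fulkerson, 1962). Since $\sum_{j,k}x_{jk}=\sum_jd_j=1$, each path changes copies exactly once.

For a random path, let $T(j)$ be the dose at which it leaves column $j$, and let $\tau$ be the dose at which it enters the second copy. Then $T(j)$ is nondecreasing and has the required distribution. Moreover, $T(j)\ge\tau$ exactly when the change of copies occurs in a column $i\le j$, which has probability $\sum_{i\le j}d_i=y_j$. So $Y(r)=\mathbf 1\{r\ge\tau\}$ defines a compatible model with $\mathbb P(\tau=k)=\sum_jx_{jk}$. ∎

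### A.6. Proof of Theorem 4

Divide the doses into the blocks $\{i(m+1),\dots,i(m+1)+m\}$ for $i=0,\dots,n$. Given $Z=j$, put mass $\delta$ on dose $j$. For each $i\ge1$, put mass $\sigma_i$ on the dose
$$i(m+1)+\#\{j'\le j:(i,j')\in\mathcal E\}.$$
Let $y_0=0$ and $y_j=\delta_1+\dots+\delta_j$, and take $(s,t)=(0,m)$.

The mass of each block does not depend on $j$, so under Assumption C nobody changes blocks. An agent in block $0$ moves at every step. An agent in block $i\ge1$ moves at step $j$ exactly when $(i,j)\in\mathcal E$. The masses of the agents in block $i\ge1$ who switch at step $j\in\{1,\dots,m\}$ therefore form a feasible flow. Conversely, every feasible flow arises in a compatible model, because block $0$ has mass $\delta$ and can supply all remaining switchers.

Since $y_0=0$, everybody has $Y(0)=0$, and everybody outside block $0$ has $Y(m)=0$. An agent in block $0$ has $Y(m)=1$ exactly when she switches at one of the steps $1,\dots,m$. Thus $\theta$ equals $\delta$ minus the total of the flow, and that total ranges over $[0,f]$. ∎

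### A.7. Proof of Theorem 5

Assumptions A and B give $F_-\le F\le F_+$ in each scenario, which proves validity. We show that every nondecreasing $F$ between these bounds occurs. The choices in (6), with $F_-$ and $F_+$ in place of $\alpha_j$ and $d_j-\beta_j$, then attain the corners. Let $U$ be uniform on $(0,1)$, and put $Y(r)=\mathbf 1\{U\le F(r)\}$.

Under Assumption D, define $T(z)$ in two cases.

- If $U\le y_z$, take the least $r$ with $\mathbb P_z(Y=1,T\le r)\ge U$. Then $U\le F(T(z))$.
- If $U>y_z$, take the least $r$ with $y_z+\mathbb P_z(Y=0,T\le r)\ge U$. At this $r$ we have $U>1-\mathbb P_z(Y=0,T\ge r)\ge F(r)$.

So the model reproduces $\mathbb P_z$.

Under Assumption E, apply this construction to the joint distribution in which $Y=1$ for the share $y_z$ of agents with the highest doses. For that distribution, the first row of the table equals the second.

Under Assumption F, let $T(z)=\max\mathcal T$ if $U\le y_z$, and $T(z)=\min\mathcal T$ otherwise. If Assumption C holds, then $y_z$ is nondecreasing, and this model has no defiers. ∎

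### A.8. Proof of Theorem 6

Under the star order, an agent moves at most once, and she moves to $t$. Let $\mathcal A$ be the agents who act at every $z$ and $\mathcal N$ those who act at none. The others are switchers. Given an agent's treatments and actions at all $z$, her type is restricted as follows.

- An agent in $\mathcal A$ is of type $L$ if she starts at $s$. Otherwise she may be of type $L$ or $M$, with $Y\equiv1$ or $Y(r)=\mathbf 1\{r\ne s\}$.
- An agent in $\mathcal N$ is of type $H$ if she ends at $t$. Otherwise she can be given type $H$ or $M$, with $Y\equiv0$ or $Y(r)=\mathbf 1\{r=t\}$.
- A switcher is of type $M$ if she starts at $s$. Otherwise she may be of type $M$ or $L$, with $Y(r)=\mathbf 1\{r=t\}$ or $Y(r)=\mathbf 1\{r\in\{s,t\}\}$.

Hence $H\le1-y_m$, and $M$ is at least the mass of the switchers who start at $s$. Both can hold with equality. For the first corner, it remains to minimize that mass.

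(i) At step $j$, the agents who leave $r\ne t$ and have $Y(r)=0$ have mass $-\Delta_j(Y=0,T=r)$. Any mass $d_j$ of these agents, over all $r$, can be the switchers without changing the data. Since $d_j=-\Delta_j(Y=0)$, the least mass that must come from $s$ is $\{-\Delta_j(Y=0,T\in\{s,t\})\}^+$.

For the second corner, the agents forced to be of type $L$ have mass $\mathbb P_0(Y=1,T=s)$. Those forced to be of type $H$ have mass $\mathbb P_m(Y=0,T=t)$. Everyone else can be of type $M$.

(ii) Now any mass $d_j$ of the movers at step $j$ can be the switchers, and any mass $y_0$ of the non-switchers can form $\mathcal A$. The movers at step $j$ who do not come from $s$ have mass $\Delta_j(T\in\{s,t\})$. This gives $\underline M$.

For the second corner, note first that $1-M\ge H\ge\underline H$. The movers from $s$ who do not switch have mass at least $\rho$. The agents in $\mathcal A$ who stay at $s$ have mass at least $\{y_m-\mathbb P_m(T\ne s)\}^+$. These two groups are disjoint, and neither is of type $M$. Hence $M\le\overline M$.

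To attain the corner, draw the switchers from $s$ first at every step. Exactly $\rho$ movers from $s$ then do not switch. Fill $\mathcal A$ with non-switchers in this order:

1. those who end at $t$ and did not start at $s$;
2. the movers from $s$;
3. those who stay outside $\{s,t\}$;
4. those who stay at $s$.

Assign type $M$ wherever it is allowed. The first two groups have total mass $\mathbb P_m(T=t)-y_m+y_0$, so $H=\underline H$. If the first group suffices to fill $\mathcal A$, then $L=0$ and $1-M=\underline H$. Otherwise the agents not of type $M$ are the second group and the members of $\mathcal A$ in the fourth. Their mass is $\rho+\{y_m-\mathbb P_m(T\ne s)\}^+$. In both cases $M\ge\overline M$. ∎

### A.9. Proof of Theorem 7

(i) In a compatible model, the distributions of $(T(j-1),Y(T(j-1)),T(j),Y(T(j)),Y(s),Y(t))$ satisfy the conditions.

Conversely, join $\gamma_1,\dots,\gamma_m$ into a Markov chain along which $(\kappa_s,\kappa_t)$ is constant. This gives treatments $r_0\preceq\dots\preceq r_m$ with labels $\eta_0\le\dots\le\eta_m$. We claim that among $r_0,\dots,r_m,s,t$, no point labeled $1$ is $\preceq$ a point labeled $0$. For pairs that involve $s$ or $t$, this is admissibility. Suppose that $r_i\preceq r_j$ with $\eta_i=1$ and $\eta_j=0$. Then $j<i$, so $r_j=r_{j+1}=\dots=r_i$. Admissibility then forces $\eta_j=\dots=\eta_i$, a contradiction.

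Let $Y(r)=1$ exactly when $r\succeq r'$ for some point $r'$ labeled $1$. This response is monotone, and by the claim it agrees with all the labels. The model is therefore compatible.

(ii) Here $n$ and $m$ denote the numbers of supply and demand nodes, so that $N=n+m$. Take treatments $o_1,\dots,o_n$, $e_1,\dots,e_m$, $s$, $t$ and $*$. The order is generated by
$$o_i\prec e_j\ \text{ for }(i,j)\in\mathcal E,\qquad s\prec e_j\prec t,\qquad s\prec *,\qquad o_i\prec *.$$
Given $Z=0$, let $Y=0$, with mass $\sigma_i$ at $o_i$ and mass $\delta$ at $s$. Given $Z=1$, let $Y=1$, with mass $\delta_j$ at $e_j$ and mass $1-\delta$ at $*$. Assumptions D and E carry the same information here.

The moves from the $o_i$ to the $e_j$ form a feasible flow. At least $\delta-f$ agents therefore move from $s$ to some $e_j$, and they are of type $M$. Everyone who ends at some $e_j$ has $Y(t)=1$, so $H\le1-\delta$. Hence $\theta\ge(\delta-f)/(1-f)$.

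For equality, use a maximum flow, meet the remaining demand from $s$, and send everybody else to $*$. Assign $Y(r)=\mathbf 1\{r\succeq s\}$ to the moves $o_i\to e_j$, $Y(r)=\mathbf 1\{r\succ s\}$ to the moves $s\to e_j$, and $Y(r)=\mathbf 1\{r=*\}$ to the rest. Then $M=\delta-f$ and $H=1-\delta$. ∎

## References

Angrist, J. D., and G. W. Imbens (1995): "Two-Stage Least Squares Estimation of Average Causal Effects in Models with Variable Treatment Intensity," *Journal of the American Statistical Association*, 90, 431–442.

Bai, Y., S. Huang, S. Moon, A. M. Shaikh, and E. J. Vytlacil (2024): "On the Identifying Power of Generalized Monotonicity for Average Treatment Effects," arXiv:2405.14104.

Balke, A., and J. Pearl (1997): "Bounds on Treatment Effects from Studies with Imperfect Compliance," *Journal of the American Statistical Association*, 92, 1171–1176.

Charnes, A., and W. W. Cooper (1962): "Programming with Linear Fractional Functionals," *Naval Research Logistics Quarterly*, 9, 181–186.

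Chesher, A. (2013): "Semiparametric Structural Models of Binary Response: Shape Restrictions and Partial Identification," *Econometric Theory*, 29, 231–266.

Côté, B., and R. Wang (2026): "Probability of Worthwhile Effect of Monotone-Response Treatments," arXiv:2607.14414.

DellaVigna, S., and E. Kaplan (2007): "The Fox News Effect: Media Bias and Voting," *Quarterly Journal of Economics*, 122, 1187–1234.

Ford, L. R., and D. R. Fulkerson (1962): *Flows in Networks*, Princeton University Press.

Heckman, J. J., S. Urzua, and E. Vytlacil (2006): "Understanding Instrumental Variables in Models with Essential Heterogeneity," *Review of Economics and Statistics*, 88, 389–432.

Jun, S. J., and S. Lee (2023): "Identifying the Effect of Persuasion," *Journal of Political Economy*, 131, 2032–2058; arXiv:1812.02276.

Jun, S. J., and S. Lee (2025): "Bounding the Effect of Persuasion with Monotonicity Assumptions: Reassessing the Impact of TV Debates," arXiv:2503.06046.

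Kamat, V., S. Norris, and M. Pecenco (2023): "Identification in Multiple Treatment Models under Discrete Variation," arXiv:2307.06174.

Kline, P., and C. R. Walters (2016): "Evaluating Public Programs with Close Substitutes: The Case of Head Start," *Quarterly Journal of Economics*, 131, 1795–1848.

Lee, S., and B. Salanié (2018): "Identifying Effects of Multivalued Treatments," *Econometrica*, 86, 1939–1963.

Manski, C. F. (1997): "Monotone Treatment Response," *Econometrica*, 65, 1311–1334.

Manski, C. F., and J. V. Pepper (2000): "Monotone Instrumental Variables: With an Application to the Returns to Schooling," *Econometrica*, 68, 997–1010.

Ramsahai, R. R. (2007): "Causal Bounds and Instruments," *Proceedings of the 23rd Conference on Uncertainty in Artificial Intelligence*; arXiv:1206.5262.

Song, Y., F. R. Guo, K. C. G. Chan, and T. S. Richardson (2024): "The Categorical Instrumental Variable Model: Characterization, Partial Identification, and Statistical Inference," arXiv:2405.09510.

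Tan, J., J. Blanchet, and V. Syrgkanis (2026): "Partial Identification of Policy-Relevant Treatment Effects with Instrumental Variables via Optimal Transport," arXiv:2604.12263.

Vytlacil, E. (2002): "Independence, Monotonicity, and Latent Index Models: An Equivalence Result," *Econometrica*, 70, 331–341.

Yu, Z. (2024): "A Binary IV Model for Persuasion: Profiling Persuasion Types among Compliers," arXiv:2411.16906.
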